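# A short proof of the Batalin–Vilkovisky identity for cyclic operads with multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menichi proved that the cohomology of a cyclic operad with multiplication is a Batalin–Vilkovisky (BV) algebra, and that its cyclic cohomology carries a Lie bracket of degree $-2$. We give a short proof over an arbitrary commutative ring. On normalized cochains, Connes' operator is the cyclic norm $N$ followed by insertion of the unit in all possible inputs. The homotopy needed for the BV identity is then Gerstenhaber's classical homotopy for the Poisson rule, evaluated on a norm and on the unit.

## 1. Introduction

### 1.1 The theorem

Let $\Bbbk$ be a commutative ring and $O$ a nonsymmetric operad of $\Bbbk$-modules, with identity $\theta\in O(1)$. Put $C^p=O(p)$, and write $|x|=p$ for $x\in C^p$. Negative-degree terms and empty sums are zero.

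A *multiplication* on $O$ consists of $\mu\in O(2)$ and $e\in O(0)$ with $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1e=\mu\circ_2e=\theta$. The cup product $xy=(\mu\circ_2y)\circ_1x$ is associative with unit $e$, and
$$\theta x=\mu\circ_2x,\qquad x\theta=\mu\circ_1x,\qquad \theta\theta=\mu .$$
The following maps on $C^p$, where $1\le i\le p$, make $C$ a cosimplicial module:
$$\delta_0x=\theta x,\qquad \delta_ix=x\circ_i\mu,\qquad \delta_{p+1}x=x\theta,\qquad \sigma_{i-1}x=x\circ_ie .$$
Let $H$ be its cohomology for $d=\sum_i(-1)^i\delta_i$. Set
$$x\bullet_iy=(-1)^{(i-1)(|y|-1)}x\circ_iy,\qquad D_yx=\sum_{i=1}^{|x|}x\bullet_iy,\qquad \operatorname{ad}x=\theta x-(-1)^{|x|}x\theta .$$
Then $d=\operatorname{ad}-D_\mu$. The Gerstenhaber bracket, with the signs of [M], is
$$\{f,g\}=(-1)^{(|f|-1)(|g|-1)}D_gf-D_fg .$$

We call $O$ a *cyclic operad with multiplication* if it also has linear maps $\tau:C^p\to C^p$ such that $\tau^{p+1}=1$, $\tau\mu=\mu$, and
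$$\tau(x\circ_1y)=\tau y\circ_{|y|}\tau x\qquad(|x|,|y|\ge1),\tag{1}$$
$$\tau(x\circ_iy)=\tau x\circ_{i-1}y\qquad(2\le i\le|x|,\ |y|\ge0).\tag{2}$$
On $C^p$ put $\lambda=(-1)^p\tau$ and $N=\sum_{j=0}^p\lambda^j$. Note that $\lambda^{p+1}=1$. Connes' operator is $B=Ns(1-\lambda)$, where $sx=\tau x\circ_pe$ for $p\ge1$ and $s=0$ on $C^0$.

As in [M, §7], $HC^*$ is the cohomology of the complex
$$T^k=C^k\oplus C^{k+2}\oplus\cdots,\qquad (u_0,u_1,\dots)\mapsto(du_0+Bu_1,\ du_1+Bu_2,\ \dots).$$
In current terminology this is *negative* cyclic cohomology. Our proof is unchanged if the direct sum is replaced by a product.

**Theorem** (Menichi [M, Theorem 1.3]). *Let $O$ be a cyclic operad with multiplication.*

*(a) The maps $\tau$ make the cosimplicial module $C$ a cocyclic module.*

*(b) The operator $B$ makes the Gerstenhaber algebra $H$ a BV algebra. That is, $B^2=0$ and, on $H$,*
$$\{f,g\}=(-1)^{|f|}\bigl(B(fg)-(Bf)g-(-1)^{|f|}f\,Bg\bigr).$$

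*(c) $HC^*$ is a graded Lie algebra with a bracket of degree $-2$.*

*These structures are natural in $O$.*

### 1.2 Earlier proofs

The difficulty lies in (b). The known proofs follow three routes.

* **Direct verification.** Tradler [T, Lemma 5], for symmetric algebras, and Menichi [M, Proposition 1.6], in general, write down a homotopy as a double sum over rotations and insertion positions. They then compute its coboundary term by term. In [M] this takes six identities, one of which splits further according to the position of $\mu$ relative to the rotation. Yuan [Y] organizes the computation, for cyclic $A_\infty$ and open-closed homotopy algebras, by introducing first- and second-order *cyclic braces* and proving new brace relations for them.
* **Cartan calculus.** Fiorenza and Kowalzig [FK, Corollary G] deduce (b) from the Cartan–Rinehart homotopy formula for cyclic opposite modules [Ko]. That formula is itself a statement about the boundary of a similar double sum.
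* **Framed little disks.** The solutions of the cyclic Deligne conjecture by Kaufmann [Ka] and Tradler–Zeinalian [TZ], and Ward's version for cyclic operads [W], construct much more structure at the cochain level.

### 1.3 What is new

Only the proof is new. We use the homotopy $K\circ N$, where $K$ is an ordinary brace operation that does not involve $\tau$. The behaviour of each factor with respect to $d$ is classical, so we never differentiate a sum that mixes rotations with insertion positions.

When expanded on a normalized cochain, $KN$ is, up to signs, the mirror image of the Tradler–Menichi homotopy. To my knowledge, this factorization and the resulting proof of Proposition 4 have not appeared before. The splitting of $B(fg)$ into two halves follows [CS, T, M]. Part (a) is the same direct check as in [M], and (c) is the argument of Chas and Sullivan [CS, Theorem 6.1].

We quote only three standard facts. None of them relates $\tau$ to the product or the bracket.

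* **(F1)** For any operad with multiplication, $H$ is a Gerstenhaber algebra [G, GV]. In particular, it is graded commutative and satisfies the Poisson rule $\{x,yz\}=\{x,y\}z+(-1)^{(|x|-1)|y|}y\{x,z\}$.
* **(F2)** Every cohomology class of a cosimplicial module has a *normalized* representative, that is, one killed by all $\sigma_i$ [L, §1.6, dualized].
* **(F3)** In a cocyclic module, $B^2=0$ and $dB+Bd=0$ [L, §§2.1 and 2.5, dualized].

## 2. Gerstenhaber's homotopy at the unit

This section does not use $\tau$. In terms of the signed insertions, the operad axioms read
$$(x\bullet_iy)\bullet_{i+k-1}z=x\bullet_i(y\bullet_kz)\qquad(1\le k\le |y|),$$
$$(x\bullet_iy)\bullet_kz=(-1)^{(|y|-1)(|z|-1)}(x\bullet_kz)\bullet_{i+|z|-1}y\qquad(k<i).$$
Fix a cocycle $g\in C^n$. For $x\in C^p$ put
$$Kx=\sum_{1\le k<i\le p}(x\bullet_ie)\bullet_kg\ \in C^{p+n-2}.$$
Up to sign, this is the brace $x\{g,e\}$. The next lemma is the special case of Gerstenhaber's homotopy for the Poisson rule [G, §8; GV] in which one argument is $e$. We include its proof.

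**Lemma 1.** *For every $x\in C^p$,*
$$Kdx-(-1)^ndKx=-g\,D_ex .$$

*Proof.* Separating the terms with $k=1$ in $K(\theta x)$, and those with $i=p+1$ in $K(x\theta)$, gives
$$K(\theta x)=-g\,D_ex+(-1)^n\theta\,Kx,\qquad K(x\theta)=(-1)^pD_gx+(Kx)\theta .$$
Hence
$$K\operatorname{ad}x-(-1)^n\operatorname{ad}Kx=-g\,D_ex-D_gx.\tag{3}$$
It remains to show that $KD_\mu x-(-1)^nD_\mu Kx=-D_gx$.

We have $\mu\bullet_1e=\theta$ and $\mu\bullet_2e=-\theta$. So for any cochain $u$, the terms of $K(u\bullet_j\mu)$ in which $e$ is inserted into $\mu$ add up to
$$\sum_{k<j}u\bullet_kg-\sum_{k\le j}u\bullet_kg=-u\bullet_jg.\tag{4}$$
Such terms therefore contribute $-D_gx$ to $KD_\mu x$. The other terms of $KD_\mu x$ match those of $(-1)^nD_\mu Kx$, as follows.

* The terms in which $\mu,e,g$ occupy three different inputs of $x$ agree, because moving $\mu$ past $e$ and $g$ costs the sign $(-1)^n$.
* The terms of $KD_\mu x$ in which $g$ alone is inserted into $\mu$ add up to $-\sum_{k<i}(x\bullet_ie)\bullet_kD_g\mu$. The terms of $(-1)^nD_\mu Kx$ in which $\mu$ is inserted into $g$ add up to $(-1)^n\sum_{k<i}(x\bullet_ie)\bullet_kD_\mu g$. These sums agree, because $dg=0$ gives $-D_g\mu=(-1)^n\operatorname{ad}g=(-1)^nD_\mu g$. ∎

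## 3. Rotations

Iterating (2) in either direction gives, for $l\in\mathbb Z$,
$$\tau^l(x\circ_iy)=\tau^lx\circ_{i-l}y\qquad\text{whenever } i,\ i-l\in\{1,\dots,|x|\}.\tag{5}$$
Applying (2) to $\mu\circ_2x$ gives $\tau(\theta x)=x\theta$. For $x=e$ this says $\tau\theta=\theta$.

**Proof of (a).** The cocyclic relations on $C^p$, besides $\tau^{p+1}=1$, are checked as follows.

* $\tau\delta_0=\delta_{p+1}$ was just shown.
* $\tau\delta_i=\delta_{i-1}\tau$ is (2) for $2\le i\le p$. For $i=1$ and $i=p+1$, it follows from (1) and $\tau\mu=\mu$ when $p\ge1$. When $p=0$, we have $\tau\delta_1=\tau^2\delta_0=\delta_0=\delta_0\tau$.
* $\tau\sigma_i=\sigma_{i-1}\tau$ is (2) for $1\le i\le p-1$.
* By (5), $\tau\sigma_0x=\tau^{1-p}(x\circ_1e)=\tau^{1-p}x\circ_pe=\sigma_{p-1}\tau^2x$. ∎

These relations give $(-1)^i\delta_i=\lambda^{-i}\delta_0\lambda^i$. So on $C^p$, both $dN$ and $N\sum_{i=0}^p(-1)^i\delta_i$ equal $N\delta_0N$. This is the familiar identity $bN=Nb'$, which here reads
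$$dNx=N\bigl(dx+(-1)^px\theta\bigr).\tag{6}$$

For $f\in C^m$ and $h\in C^r$, define
$$B_hf=-\sum_{j=1}^m(\lambda^{-j}f)\bullet_jh=\sum_{j=1}^m(-1)^{m-1+(j-1)t}\,\tau^{-j}f\circ_jh,\tag{7}$$
where $t=m+r-1$ is the degree of the result. Thus $B_h$ rotates $f$ and attaches $h$ to its former output. Directly from the definition,
$$B_\theta=1-N,\qquad B_h\theta=h.\tag{8}$$

**Lemma 2.** *For $f\in C^m$, $g\in C^n$ and $h\in C^r$,*
$$B_h(fg)=(-1)^mB_{hf}\,g+(-1)^{n(m+r+1)}B_{gh}\,f .$$

*Proof.* We have $fg=(f\theta)\circ_{m+1}g=(\theta g)\circ_1f$. So (1) gives
$$fg=\tau\bigl(\tau^{-1}g\circ_1(\theta f)\bigr)\ \text{ if } n\ge1,\qquad \tau(fg)=\tau f\circ_m(g\theta)\ \text{ if } m\ge1 .$$
Apply $\tau^{-j}$ to the first equation and $\tau^{m-j}$ to the second. By (5) and the periodicity of $\tau$,
$$\tau^{-j}(fg)=\tau^{-j}g\circ_j(\theta f)\qquad(1\le j\le n),$$
$$\tau^{-n-j}(fg)=\tau^{-j}f\circ_j(g\theta)\qquad(1\le j\le m).$$
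Inserting $h$ at input $j$, respectively $n+j$, replaces $\theta$ by $h$. Now compare signs in (7), with $t=m+n+r-1$. The first $n$ terms of $B_h(fg)$ give $(-1)^mB_{hf}g$, and the last $m$ give $(-1)^{n+nt}B_{gh}f$. Finally, $n+nt\equiv n(m+r+1)\pmod 2$. ∎

**Lemma 3.** *Let $f\in C^m$ be normalized. Then*
$$\tau^{-j}f\circ_ie=0\qquad(0\le j\le m,\ 1\le i\le m,\ i\ne j),\tag{9}$$
*and $Bf=B_ef=-D_eNf$.*

*Proof.* Choose $i'\in\{1,\dots,m\}$ with $i'\equiv i-j\pmod{m+1}$. By (5), $\tau^{-j}f\circ_ie=\tau^{i'-i}(f\circ_{i'}e)=0$. This proves (9), and hence
$$D_eNf=\sum_{j=0}^m\sum_{i=1}^m(\lambda^{-j}f)\bullet_ie=\sum_{j=1}^m(\lambda^{-j}f)\bullet_je=-B_ef .$$
If $m=0$, then $Bf=0=B_ef$. If $m\ge1$, then $s\tau f=\tau^{-(m-1)}f\circ_me=0$ by (9). So by (5),
$$Bf=Nsf=\sum_{j=1}^m\lambda^{m-j}(\tau f\circ_me)=\sum_{j=1}^m(-1)^{j(m-1)}\tau^{-j}f\circ_je=B_ef .\qquad ∎$$

## 4. The BV identity

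**Proposition 4.** *Let $f\in C^m$ be a normalized cocycle and $g\in C^n$ a cocycle. With $K$ as in Section 2,*
$$D_gf+B_gf-g\,Bf=(-1)^nd(KNf).$$

*Proof.* We apply Lemma 1 to $x=Nf$. Its right side is $g\,Bf$ by Lemma 3, so it suffices to show that $KdNf=D_gf+B_gf$.

Lemma 2 and (8) give $B_\theta(f\theta)=(-1)^m(\theta f+B_\mu f)$. Since $df=0$, (6) and (8) then give
$$dNf=(-1)^m(1-B_\theta)(f\theta)=-\operatorname{ad}f-B_\mu f .$$
As $f$ is normalized, $Kf=0$ and $D_ef=0$. Thus $K\operatorname{ad}f=-D_gf$ by (3).

By (9), a term of $K\bigl((\lambda^{-j}f)\bullet_j\mu\bigr)$ vanishes unless $e$ is inserted into $\mu$. Thus $KB_\mu f=-B_gf$ by (4). ∎

**Proof of (b).** By (a) and (F3), $B$ induces a square-zero operator on $H$. By (F2), we may represent two given classes by normalized cocycles $f\in C^m$ and $g\in C^n$. Then $fg$ is also normalized.

Put $\varepsilon=(-1)^{n(m+1)}$, and write $\sim$ for equality modulo coboundaries. Use Lemma 3, then Lemma 2 with $h=e$, then Proposition 4 for both $(f,g)$ and $(g,f)$:
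$$\begin{aligned}
B(fg)&=(-1)^mB_fg+\varepsilon B_gf\\
&\sim(-1)^m(f\,Bg-D_fg)+\varepsilon\,(g\,Bf-D_gf)\\
&\sim(Bf)g+(-1)^mf\,Bg+(-1)^m\{f,g\}.
\end{aligned}$$
The last step uses graded commutativity, $\varepsilon\,g\,Bf\sim(Bf)g$, and the equality $-\varepsilon=(-1)^m(-1)^{(m-1)(n-1)}$. This is the BV identity. ∎

## 5. The bracket on cyclic cohomology

**Proof of (c).** By (F3), there are well-defined maps
$$I:H^k\to HC^k,\quad [u]\mapsto[(u,0,\dots)],\qquad\qquad \partial:HC^k\to H^{k-1},\quad[(u_0,u_1,\dots)]\mapsto[Bu_0].$$
Clearly $\partial I=B$. If $(u_0,u_1,\dots)$ is a cocycle, then $(Bu_0,0,\dots)$ is the coboundary of $(0,u_0,u_1,\dots)$, so $I\partial=0$. It follows that $IB=0$ and $B\partial=0$. Define a bracket of degree $-2$ by
$$[a,b]=(-1)^{|a|}I(\partial a\,\partial b).$$

Let $a,b,c\in HC^*$ be homogeneous. Put $\alpha=|a|$, $\beta=|b|$, and $x=\partial a$, $y=\partial b$, $z=\partial c$. Since $xy=(-1)^{(\alpha-1)(\beta-1)}yx$, we have
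$$[a,b]=-(-1)^{\alpha\beta}[b,a].$$
As $B$ kills $x$, $y$ and $z$, part (b) gives $\partial[a,b]=(-1)^\alpha B(xy)=-\{x,y\}$, and likewise for the other pairs. Part (b) also gives
$$\{x,yz\}=(-1)^{\alpha-1}B(xyz)+(-1)^\beta x\{y,z\}.$$
The Poisson rule therefore becomes
$$(-1)^{\alpha-1}B(xyz)+(-1)^\beta x\{y,z\}=\{x,y\}z+(-1)^{\alpha(\beta-1)}y\{x,z\}.$$
Applying $-(-1)^{\alpha+\beta}I$ and using $IB=0$, we obtain the Jacobi identity
$$[a,[b,c]]=[[a,b],c]+(-1)^{\alpha\beta}[b,[a,c]].\qquad ∎$$

All the operations above are given by formulas in $\circ_i$, $\mu$, $e$ and $\tau$, so they are natural in $O$. This completes the proof of the theorem.
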